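# Any Bidding Algorithm Can Be Made Strategically Robust, in Multi-Item Auctions of Any Format

Claude

*Autonomous unpublished manuscript*

## Abstract

A buyer who learns to bid in repeated auctions wants low regret, protection from a seller who manipulates her learning, and no reason to lie to her own algorithm. Kumar, Schneider and Sivan (2024) obtained all three in single-item first-price auctions. Their method and its successors need one-dimensional values. Methods for general games take time polynomial in the number of types, which is exponential in the number of items.

We obtain all three guarantees in polynomial time for multi-dimensional values, even when the seller changes the mechanism arbitrarily in every round. Given any bidding algorithm and samples from the value distribution, we build an algorithm that loses only $O(\sqrt{T\log T})$ utility relative to it. The seller earns at most $T$ times the optimal single-shot revenue plus $O(\sqrt{T\log T})$, and misreporting gains the buyer $\tilde O(\sqrt T)$. When many buyers run the algorithm independently, revenue exceeds that of the optimal Bayesian incentive-compatible auction by $\tilde O(\sqrt T)$. Without samples, we keep the regret and single-buyer revenue guarantees in polynomial time, and all the guarantees in time exponential in the dimension.

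## 1 Introduction

Advertisers delegate their bids to learning algorithms, and the platforms that run the auctions often know how those algorithms work. Low regret offers little protection in this situation. Braverman et al. (2018) showed that a seller can lead mean-based learners, such as Hedge, to pay more than any single-shot mechanism could collect. Kumar, Schneider and Sivan (2024), henceforth KSS, showed that Gradient Ascent escapes this in first-price auctions. It has three properties at once:

- **Low regret.** It nearly matches the best fixed map from values to bids.
- **Strategic robustness.** The seller's average revenue is asymptotically at most the optimal single-shot revenue.
- **Incentive compatibility.** The buyer gains little by misreporting her values to it.

Zhao (2026) extended the first two properties to all monotone single-item auctions. Cai et al. (2026) sharpened them for first-price auctions. All three papers represent a strategy by thresholds on a line, and bound revenue through one-dimensional auction theory.

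Neither tool survives a second item. Values are then vectors with no useful order, and optimal mechanisms are #P-hard to compute even for one additive buyer (Daskalakis et al., 2014). One could treat each value vector as a separate type and use algorithms for general Bayesian games, but there are exponentially many types. This leaves a basic question:

> *Can low regret, strategic robustness and incentive compatibility be achieved together, in polynomial time, in multi-item auctions of arbitrary format?*

We show that they can. Moreover, the last two properties can be added to any bidding algorithm at almost no cost in utility.

### 1.1 Major Contributions

Values are vectors in $\mathbb R^d$. For additive and unit-demand buyers, $d$ is the number of items. As in KSS, values are independent across rounds, competition is adaptive and adversarial, and after each round the buyer learns what every bid would have yielded.

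**Forecast Formulation.** The algorithm forecasts the next auction and best-responds for the reported value. It tracks the cumulative forecast error of each possible report, and stops bidding for a report whose error grows too large. We show that all three properties follow if few *truthful* reports are stopped (Theorem 1). This is an average-case condition, and stochastic Gradient Ascent on the forecast achieves it (Lemma 1).

**Regret, Robustness and Incentive Compatibility.** Given samples from the value distribution, Algorithm 1 earns the utility of any given baseline algorithm up to $O(\sqrt{T\log T})$ (Theorem 2). It limits the seller to the optimal single-shot revenue up to the same error (Theorem 3). Neither error depends on the number of items, bids or types. The gain from misreporting is $O(\sqrt{T\log T})$ times a norm bound on values (Theorem 4). That factor is $\sqrt d$ for unit-demand buyers, and no such reduction can avoid it (Proposition 1).

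**Multiple Buyers.** If all buyers run Algorithm 1, each using only her own distribution, revenue is at most that of the optimal Bayesian incentive-compatible auction plus $\tilde O(\sqrt T)$ (Theorem 5).

**Unknown Distributions.** With no information about the distribution, all these guarantees hold with an extra factor $\sqrt d$, in time $T^{O(d)}$ (Theorem 6). Low regret and single-buyer robustness remain achievable in polynomial time (Theorem 7).

### 1.2 Significance

**Robustness Does Not Compete with Performance.** Earlier reductions compete with the best fixed strategy. Ours competes with any chosen algorithm, including one that tracks a changing market and one that the seller knows how to exploit. The algorithm never computes an optimal mechanism or its revenue.

**Samples Suffice for a Guarantee over All Reports.** A misreporting buyer looks for the rare report on which the algorithm errs in her favor. Sampling cannot find such reports. But when a report is submitted, the algorithm can replay its history and see whether it has become dangerous. This is how we avoid enumerating types.

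**Limitations.** Our running time is a large polynomial, so the specialized algorithms remain preferable for a single item. We do not know whether incentive compatibility is achievable in polynomial time with no information about the distribution.

### 1.3 Additional Related Work

For general games, Mansour et al. (2022), Arunachaleswaran et al. (2025) and Anagnostides et al. (2026) obtain non-manipulability from variants of swap regret. Fujii (2023) minimizes a regret notion that includes misreports. All of these take time at least linear in the number of types. Collina et al. (2026) obtain joint non-manipulability for coordinating learners in general games, and show that it is as hard as computing Nash equilibria. Our multi-buyer benchmark is specific to auctions and requires no coordination.

Best-responding to calibrated forecasts goes back to Foster and Vohra (1997). Fikioris et al. (2026) use it to make budgeted learners non-manipulable. Noarov et al. (2023) give forecasts that are unbiased for an explicit list of decision makers. Roth and Shi (2024) and Rivkin et al. (2026) serve all decision makers, with efficient algorithms in low dimensions.

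Our potential argument is a form of Blackwell (1956) approachability. Finding a randomized forecast by running a no-regret learner is also a known device; see Hazan and Kale (2007), Foster and Hart (2021), Zhang et al. (2025), and Farina and Perdomo (2026). What we add is the stopping rule that makes a sampled guarantee sufficient, the resulting reduction, and the multi-buyer analysis.

## 2 Model

**Notation.** $\|\cdot\|$ is the Euclidean norm, or the operator norm for matrices. All maps are assumed measurable, and $T\ge2$.

A buyer takes part in $T$ auctions. Allocations lie in a compact convex set $\mathcal X\subset\mathbb R^d$ containing $0$. Values lie in a compact convex set $\mathcal V\subset\mathbb R^d$. We normalize so that
$$\|x\|\le1,\qquad 0\le\langle v,x\rangle\le1,\qquad \|v\|\le\Lambda\qquad(x\in\mathcal X,\ v\in\mathcal V),$$
where $\Lambda\ge1$. An outcome $(x,p)\in\mathcal X\times[0,1]$ gives utility $\langle v,x\rangle-p$.

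A unit-demand buyer has $\mathcal X=\{x\ge0:\sum_jx_j\le1\}$, $\mathcal V=[0,1]^d$ and $\Lambda=\sqrt d$. Taking the coordinates to be bundles covers arbitrary valuations. An additive buyer has, after rescaling, $\mathcal X=\mathcal V=[0,d^{-1/2}]^d$ and $\Lambda=1$.

The buyer has a finite set $\mathcal A$ of bids, which includes an option $\bot$ to abstain. The seller's mechanism and the competing bids are summarized by an *environment* $h$ in a compact convex set $\mathcal H\subset\mathbb R^D$. Bid $a$ yields the outcome
$$o(a,h)=(x(a,h),p(a,h))\in\mathcal X\times[0,1].$$
This outcome is linear in $h$, and $o(\bot,h)=0$. Write $u(v,a,h)=\langle v,x(a,h)\rangle-p(a,h)$. Let $G$ bound the operator norms of $o(a,\cdot)$ and $u(v,a,\cdot)$, and let $\Delta$ bound the diameter of $\mathcal H$.

**Example (arbitrary mechanisms).** With $K$ bids besides $\bot$, let $h$ list their outcomes. Then $\mathcal H=(\mathcal X\times[0,1])^K$, $G\le2\Lambda$ and $\Delta\le\sqrt{5K}$. Every mechanism with voluntary participation fits, with no monotonicity assumption.

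**Example (exponentially many bids).** Consider a pay-as-bid auction for $d$ identical units with $k$ price levels. A bid is a non-increasing list of prices. Let $h_{j,b}$ be the probability that an offer $b$ for the $j$-th unit wins. Outcomes are linear in $h$, and $\mathcal H\subset[0,1]^{dk}$ is defined by monotonicity in $j$ and $b$. Best responses and Hedge can be computed by dynamic programming (Galgana and Golrezaei, 2025).

Round $t$ proceeds as follows:

- Nature chooses $h_t$, possibly depending on everything in earlier rounds.
- The algorithm uses fresh coins to choose a strategy $A_t:\mathcal V\to\mathcal A$.
- The buyer draws $V_t\sim F$, bids $A_t(V_t)$, and then observes $h_t$.

Given the past, $h_t$, the coins and $V_t$ are independent. Define
$$\operatorname{Util}(A)=\sum_t\mathbb E\,u(V_t,A_t(V_t),h_t),\qquad \operatorname{Rev}(A)=\sum_t\mathbb E\,p(A_t(V_t),h_t),$$
$$\operatorname{Regret}(A)=\sup_{s:\mathcal V\to\mathcal A}\sum_t\mathbb E\,u(V_t,s(V_t),h_t)-\operatorname{Util}(A),$$
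$$\operatorname{Gain}(A)=\sup_{M:\mathcal V\to\mathcal V}\sum_t\mathbb E\,u(V_t,A_t(M(V_t)),h_t)-\operatorname{Util}(A).$$
As in KSS, deviations are evaluated on the realized environments. Let $\operatorname{OPT}(F)$ be the supremum of revenue over incentive-compatible, individually rational single-shot mechanisms with allocations in $\mathcal X$.

A *baseline* $B$ is any algorithm that chooses $B_t:\mathcal V\to\mathcal A$ from $h_1,\dots,h_{t-1}$ and its own coins. We evaluate $\operatorname{Util}(B)$ on the same environments as $A$.

We count as oracle calls: evaluating $B_t$, obtaining the linear map $o(a,\cdot)$, projecting onto $\mathcal H$, and computing a best response. These are efficient in both examples for the buyers described above, with Hedge as the baseline.

### 2.1 Multiple Buyers

Suppose there are $n$ buyers with independent values $V_{i,t}\sim F_i$, each modeled as above. Feasible allocations form a compact convex set $\mathcal Y\subseteq\prod_i\mathcal X_i$. We assume that any one buyer can be given any point of her $\mathcal X_i$ while the others get $0$.

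In round $t$, the seller uses the past to choose a rule $\Gamma_t$ from bid profiles to $\mathcal Y\times[0,1]^n$. Given the other bids, buyer $i$'s outcomes are $o_i(\cdot,h_{i,t})$ for some $h_{i,t}\in\mathcal H_i$, which she observes afterwards. Given the past, $\Gamma_t$ and all the buyers' coins and values are mutually independent.

The benchmark $\operatorname{OPT}(F_1,\dots,F_n)$ is the supremum of revenue over Bayesian incentive-compatible, interim individually rational mechanisms. Let $\rho\in(0,1]$ be such that each $\mathcal X_i$ contains a ball of radius $\rho$ within its linear span. For additive and unit-demand buyers, $\rho=1/(2d)$ works.

## 3 Forecast Formulation

For a forecast $y\in\mathcal H$, let $a(v,y)$ maximize $u(v,\cdot,y)$, with ties broken in a fixed order. Let $U(v,y)\ge0$ be the maximum. The map $v\mapsto o(a(v,y),y)$ is an incentive-compatible, individually rational mechanism. Hence
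$$\int p(a(v,y),y)\,F(dv)\le\operatorname{OPT}(F).\tag{1}$$

If forecasts were exact, best-responding would therefore have all three properties. To measure their error, define a $(d+2)\times D$ matrix $W_t(v,y)$ by
$$W_t(v,y)\,h=\Big(o(a(v,y),h),\ \tfrac12\big[u(v,B_t(v),h)-u(v,a(v,y),h)\big]\Big).$$

Fix a threshold $\theta>0$ and forecasts $y_1,\dots,y_T$. Each possible report $v$ has a *ledger* $Z_t(v)\in\mathbb R^{d+2}$, with $Z_0(v)=0$. Call $v$ *active* in round $t$ if $\|Z_{t-1}(v)\|\le\theta$. Set
$$\begin{aligned}
A_t(v)&=a(v,y_t),& Z_t(v)&=Z_{t-1}(v)+W_t(v,y_t)(h_t-y_t)&&\text{if }v\text{ is active},\\
A_t(v)&=\bot,& Z_t(v)&=Z_{t-1}(v)&&\text{otherwise}.
\end{aligned}\tag{2}$$
Call $v$ *suspended* if $\|Z_T(v)\|>\theta$. A report that is not suspended is active in every round.

Ledgers need not be stored. For any $v$, we can recompute $Z_{t-1}(v)$ from $(y_s,h_s,B_s)_{s<t}$ with $O(t)$ oracle calls.

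**Theorem 1.** *Let $R=\theta+3$. For all sequences $(y_t,h_t,B_t)$ and all $v,w\in\mathcal V$:*

1. $\sum_tp(A_t(w),h_t)\le\sum_tp(a(w,y_t),y_t)+R$.
2. $\sum_tu(v,A_t(w),h_t)\le\sum_tU(v,y_t)+\sqrt2\Lambda R$.
3. *If $v$ is not suspended, then*
$$\sum_tu(v,A_t(v),h_t)\ge\max\Big\{\sum_tU(v,y_t)-\sqrt2\Lambda\theta,\ \ \sum_tu(v,B_t(v),h_t)-2\theta\Big\}.$$

Parts 1 and 2 hold for every report, however poor the forecasts are. Only part 3 needs good forecasts, and it needs them only for values the buyer is likely to have.

## 4 Known Value Distribution

Assume that the algorithm can sample from a distribution $\mu$ on $\mathcal V$ with $F\le C\mu$ as measures, for a known $C\ge1$. Sampling from $F$ itself is the case $C=1$. The bounded-density model of KSS is the case of uniform $\mu$ on $[0,1]$. Set
$$\lambda=\ln(2CT),\qquad \theta=8\sqrt{\lambda T},\qquad R=\theta+3,\qquad \eta=\tfrac14\sqrt{\lambda/T},$$
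$$\gamma=\frac{e^{-2\lambda}}{4G^2},\qquad N=\Big\lceil\frac{\Delta^2}{\gamma\eta^2}\Big\rceil,\qquad \varphi(z)=\cosh(\eta\|z\|).$$
Thus $R=O(\sqrt{T\log(CT)})$.

**Algorithm 1: Gradient Ascent on Forecasts, with Suspension.** In each round $t$:

1. Draw the baseline strategy $B_t$, and fix any $q_1\in\mathcal H$.
2. For $j=1,\dots,N$, draw $w_j\sim\mu$ and set
$$g_j=\mathbf 1\{w_j\text{ is active}\}\,W_t(w_j,q_j)^\top\nabla\varphi(Z_{t-1}(w_j)),\qquad q_{j+1}=\Pi_{\mathcal H}(q_j+\gamma g_j).$$
3. Choose $y_t$ uniformly from $q_1,\dots,q_N$.
4. Bid according to (2), and observe $h_t$.

Since $N=O(1+G^2\Delta^2C^2T^3)$, each round takes polynomially many samples, oracle calls and arithmetic operations.

To see why this works, consider the potential $\int\varphi(Z_t(v))\,\mu(dv)$. Its first-order change in round $t$ is $\langle\bar g(y_t),h_t-y_t\rangle$, where $\bar g(y)$ is the mean of the gradient in step 2 at the point $y$. We need this change to be small without knowing $h_t$. The regret bound for Gradient Ascent says that it is small on average over the iterates, for every possible $h_t$.

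**Lemma 1.** *Under Algorithm 1, $\mathbb E\,\mu\{v:v\text{ is suspended}\}\le1/(CT)$.*

### 4.1 Regret Guarantee

**Theorem 2.** *For every baseline $B$, Algorithm 1 satisfies $\operatorname{Util}(A)\ge\operatorname{Util}(B)-2R$. In particular, if $B$ runs Hedge for each value, then*
$$\operatorname{Regret}(A)\le\sqrt{2T\ln|\mathcal A|}+2R.$$

The dependence on $T$ is optimal up to $\sqrt{\log T}$, because KSS prove an $\Omega(\sqrt T)$ lower bound already for first-price auctions.

### 4.2 Strategic Robustness

**Theorem 3.** *Algorithm 1 satisfies $\operatorname{Rev}(A)\le T\cdot\operatorname{OPT}(F)+R$. This holds for every $F$, even if $F\le C\mu$ fails.*

### 4.3 Incentive Compatibility

**Theorem 4.** *Algorithm 1 satisfies $\operatorname{Gain}(A)\le3\Lambda R$.*

The forecasts do not use the buyer's reports. So when the environment does not react to her bids, Theorem 4 compares the truthful run with an actual misreporting run.

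For unit-demand buyers and $C=1$, the bound is $O(\sqrt{dT\log T})$. No reduction can do substantially better. The block construction in the proof below adapts an idea of Fujii (2023).

**Proposition 1.** *Let $d=4m$, and let $T$ be a multiple of $m$. There are a unit-demand buyer with $d$ items and three bids, a distribution $F$, and a baseline $B$ with the following property. For every algorithm $A$, some fixed sequence of environments gives*
$$\max\{\operatorname{Util}(B)-\operatorname{Util}(A),\ \operatorname{Gain}(A)\}\ge\sqrt{dT}/50.$$

### 4.4 Multi-Buyer Strategic Robustness

**Theorem 5.** *Suppose each buyer $i$ runs Algorithm 1 with any baseline and with $F_i\le C\mu_i$. For every strategy of the seller, total expected revenue is at most*
$$T\cdot\operatorname{OPT}(F_1,\dots,F_n)+3n^2R/\rho.$$

One might try to derive this from Theorem 4. However, relaxing incentive constraints by $\varepsilon$ can raise revenue by much more than $\varepsilon$ (Balseiro et al., 2024). The general conversion loses $\sqrt\varepsilon$, which would give an error of order $T^{3/4}$.

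We use more of the information in the ledgers. They show that each buyer's interim *allocation* is close to an exactly truthful one. A small share of the supply then suffices to remove the difference.

## 5 Unknown Value Distribution

Now suppose the algorithm has no advance information about $F$. Adding a little noise to each report restores the hypothesis of Section 4.

**Theorem 6.** *Let $\mu$ be uniform on $\mathcal V$ and let $C=T^d$, so that $R=O(\sqrt{dT\log T})$. Run Algorithm 1 with the Hedge baseline, replacing each report $v$ by $(1-1/T)v+\xi/T$ for a fresh $\xi\sim\mu$. Then, for every $F$,*
$$\operatorname{Regret}(A)\le\sqrt{2T\ln|\mathcal A|}+2R+2,\qquad \operatorname{Gain}(A)\le3\Lambda R+2,$$
$$\operatorname{Rev}(A)\le T\cdot\operatorname{OPT}(F)+R+1.$$
*The bound of Theorem 5 holds with an additional term $n$.*

This takes polynomial time for fixed $d$. For large $d$, the buyer can instead use her own past values as samples, and keep one ledger for the values that actually occur. Define
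$$W(v,y)\,h=\big(Gh,\ u(v,a(v,y),h),\ p(a(v,y),h)\big),\qquad S_t=\sum_{s\le t}W(V_s,y_s)(h_s-y_s).$$

**Algorithm 2: Gradient Ascent on Forecasts, with Past Values.** In each round $t$:

1. If $S_{t-1}=0$, choose any $y_t\in\mathcal H$ and go to step 4.
2. Starting from any $q_1\in\mathcal H$, take $T$ projected ascent steps of size $\Delta/(2G\sqrt T)$. Step $j$ uses the gradient $W(w_j,q_j)^\top S_{t-1}/\|S_{t-1}\|$, where $w_j$ is drawn uniformly from $V_1,\dots,V_{t-1}$.
3. Choose $y_t$ uniformly from $q_1,\dots,q_T$.
4. Bid $a(V_t,y_t)$, and observe $h_t$.

**Theorem 7.** *Algorithm 2 makes $O(T)$ oracle calls per round. For every $F$, both $\operatorname{Regret}(A)$ and $\operatorname{Rev}(A)-T\cdot\operatorname{OPT}(F)$ are at most*
$$O\Big(G\Delta\sqrt{DT\log(T|\mathcal A|)}\Big).$$

We make no claim of incentive compatibility for Algorithm 2.

## A Proofs for Section 3

### A.1 Proof of Theorem 1

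In one round, the allocation part of a ledger moves by at most $2$, the payment by at most $1$, and the last coordinate by at most $2$. Each increment therefore has norm at most $3$. A ledger stops once its norm exceeds $\theta$, so $\|Z_t(w)\|\le R$ for all $t$ and $w$.

Let $Z^o$ denote the first $d+1$ coordinates of $Z$. Since $o(\bot,h)=0$, summing (2) gives
$$\sum_to(A_t(w),h_t)=\sum_{t:\,w\text{ active}}o(a(w,y_t),y_t)+Z_T^o(w).\tag{3}$$

Part 1 is the payment coordinate of (3), together with the non-negativity of payments.

For part 2, take the inner product of (3) with $(v,-1)$, which has norm at most $\sqrt2\Lambda$. An active round contributes $u(v,a(w,y_t),y_t)\le U(v,y_t)$. An inactive round contributes $0\le U(v,y_t)$.

For part 3, take $w=v$. Every round is active and contributes exactly $U(v,y_t)$, and $\|Z_T(v)\|\le\theta$. This gives the first bound. For the second, the last ledger coordinate shows that
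$$\sum_t\big[u(v,B_t(v),h_t)-u(v,A_t(v),h_t)\big]\le\sum_t\big[u(v,B_t(v),y_t)-U(v,y_t)\big]+2\theta\le2\theta.\qquad\blacksquare$$

## B Proofs for Section 4

We use the standard bound for projected Gradient Ascent (Zinkevich, 2003). For arbitrary vectors $g_j$ and every $h\in\mathcal H$,
$$\sum_{j=1}^N\langle g_j,h-q_j\rangle\le\frac{\Delta^2}{2\gamma}+\frac\gamma2\sum_{j=1}^N\|g_j\|^2.\tag{4}$$
It follows by summing $\|q_{j+1}-h\|^2\le\|q_j-h\|^2-2\gamma\langle g_j,h-q_j\rangle+\gamma^2\|g_j\|^2$.

### B.1 Proof of Lemma 1

If $\theta\ge3T$, no report can be suspended. Otherwise $\eta<3/32$, and so $e^{3\eta}\le2$.

The function $\varphi$ is smooth, and $\|\nabla\varphi\|\le\eta\varphi$. At radius $r>0$, its Hessian has eigenvalues $\eta^2\cosh(\eta r)$ and $\eta\sinh(\eta r)/r$. Both are at most $\eta^2\varphi$. Moving a distance of at most $3$ multiplies $\varphi$ by at most $e^{3\eta}$. Taylor's theorem therefore gives, for $\|b\|\le3$,
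$$\varphi(z+b)\le\varphi(z)+\langle\nabla\varphi(z),b\rangle+9\eta^2\varphi(z).$$

Let $\Phi_t=\int\varphi(Z_t(v))\,\mu(dv)$, so that $\Phi_t\ge1$ and $\Phi_0=1$. Fix $t$, and define
$$g(v,y)=\mathbf 1\{v\text{ is active}\}\,W_t(v,y)^\top\nabla\varphi(Z_{t-1}(v)),\qquad \bar g(y)=\int g(v,y)\,\mu(dv).$$
Integrating the Taylor bound yields
$$\Phi_t\le(1+9\eta^2)\Phi_{t-1}+\langle\bar g(y_t),h_t-y_t\rangle.\tag{5}$$

We have $\|W_t(v,y)\|\le2G$. For active $v$, we also have $\varphi(Z_{t-1}(v))\le e^{\eta\theta}=e^{2\lambda}$. Thus, for all $v$ and $y$,
$$\|g(v,y)\|^2\le4G^2\eta^2e^{2\lambda}\varphi(Z_{t-1}(v))=\frac{\eta^2}{\gamma}\varphi(Z_{t-1}(v)).$$

Condition on the past, $B_t$ and $h_t$. The $w_j$ are still independent samples from $\mu$, and $q_j$ depends only on earlier samples. Hence $\mathbb E[g_j\mid q_j]=\bar g(q_j)$ and $\mathbb E\|g_j\|^2\le\eta^2\Phi_{t-1}/\gamma$. Apply (4) with $h=h_t$, divide by $N$, and take conditional expectations:
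$$\mathbb E\,\langle\bar g(y_t),h_t-y_t\rangle\le\frac{\Delta^2}{2\gamma N}+\frac{\eta^2}2\Phi_{t-1}\le\eta^2\Phi_{t-1}.$$

Together with (5), this gives $\mathbb E\Phi_T\le e^{10\eta^2T}\le e^\lambda$. Every suspended report has $\varphi(Z_T(v))\ge e^{2\lambda}/2$. The expected $\mu$-measure of suspended reports is therefore at most $2e^{-\lambda}=1/(CT)$. $\blacksquare$

### B.2 Proofs of Theorems 2, 3 and 4

The value $V_t$ is independent of $(A_t,B_t,y_t,h_t)$. In every expectation from Section 2, we may therefore replace $V_t$ by a dummy variable $v$ integrated against $F$, using the same $v$ in all rounds. Lemma 1 and $F\le C\mu$ give
$$\mathbb E\,F\{v:v\text{ is suspended}\}\le1/T.\tag{6}$$
Any two total utilities differ by at most $2T$. So suspended values contribute at most $2$ to any expected difference of utilities.

*Theorem 2.* Part 3 of Theorem 1 gives $\operatorname{Util}(B)-\operatorname{Util}(A)\le2\theta+2\le2R$. For each $v$, Hedge with payoffs in $[-1,1]$ has expected regret at most $\sqrt{2T\ln|\mathcal A|}$ against adaptive environments.

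*Theorem 3.* Integrate part 1 of Theorem 1 against $F$, and apply (1) to each $y_t$. This does not use (6).

*Theorem 4.* By parts 2 and 3, a value that is not suspended gains at most $\sqrt2\Lambda(R+\theta)$ from any report. This holds on every sample path. Hence $\operatorname{Gain}(A)\le\sqrt2\Lambda(2R-3)+2\le3\Lambda R$. $\blacksquare$

### B.3 Proof of Proposition 1

Index the items by $(c,j,s)\in\{1,2\}\times[m]\times\{\pm1\}$. For $\sigma\in\{\pm1\}^m$, let $v^{c,\sigma}$ value the items $(c,j,\sigma_j)$, $j\in[m]$, at $1$ and all other items at $0$. Let $F$ be uniform on these vectors.

Split the rounds into $m$ blocks of length $\ell=T/m$, and draw independent uniform signs $\xi_1,\dots,\xi_T$. In round $t$ of block $j$, bid $s\in\{\pm1\}$ costs nothing. It yields item $(1,j,s)$ or item $(2,j,s\xi_t)$, each with probability $1/2$. In block $j$, the baseline bids $\sigma_j$ for $v^{c,\sigma}$.

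Let $e$ be the expected number of rounds in which $A$'s bid for $v^{1,\sigma}$ differs from the baseline's, for uniform $\sigma$. Values with $c=1$ lose $e/2$ on average relative to $B$. Values with $c=2$ earn $T/4$ in expectation under $B$, and at most $T/4$ under $A$, because $A_t$ is independent of $\xi_t$. Averaging over $\xi$,
$$\mathbb E_\xi[\operatorname{Util}(B)-\operatorname{Util}(A)]\ge e/4.$$

For fixed $\xi$, let $\tau_j$ be the sign of the sum of $\xi_t$ over block $j$, with $\tau_j=1$ if the sum is zero. Let $v^{2,\sigma}$ report $v^{1,\sigma'}$, where $\sigma'_j=\sigma_j\tau_j$. Let values with $c=1$ report truthfully.

If $A$ followed the baseline on $v^{1,\sigma'}$, this misreport would earn
$$\frac T4+\frac14\sum_j\Big|\sum_{t\in\text{block }j}\xi_t\Big|.$$
By Khintchine's inequality, each absolute value has mean at least $\sqrt{\ell/2}$. Each departure from the baseline costs at most $1/2$. Since $\sigma'$ is uniform for every $\xi$, the expected number of departures is $e$. Values with $c=2$ have probability $1/2$, so
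$$\mathbb E_\xi\operatorname{Gain}(A)\ge\frac m8\sqrt{\ell/2}-\frac e4.$$

The two lower bounds sum to $\sqrt{dT}/(8\sqrt8)$. For some fixed $\xi$, one of the two quantities is at least half of this, which exceeds $\sqrt{dT}/50$. $\blacksquare$

### B.4 Proof of Theorem 5

If $n>R$, revenue is at most $nT\le nR^2\le n^2R$, and we are done. So assume $n\le R$. Each $h_{i,t}$ is independent of buyer $i$'s round-$t$ coins and value, given the past. Hence (6) holds for every buyer.

**Step 1: A truthful interim rule.** Define
$$(\tilde X_i(v_i),\tilde P_i(v_i))=\frac1T\sum_t\mathbb E\,o_i(a_i(v_i,y_{i,t}),y_{i,t}).$$
As a mixture of incentive-compatible, individually rational rules, this rule has both properties. Let $P=\sum_i\int\tilde P_i\,dF_i$, and note that $P\le n$. By part 1 of Theorem 1, the seller's revenue is at most $TP+nR$. However, the rules $\tilde X_i$ need not be jointly feasible.

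**Step 2: A nearby feasible rule.** Given a run of the process, a round $t$, and a profile $(v_1,\dots,v_n)$, allocate as follows:

- If every $v_i$ is active, use the allocation that $\Gamma_t$ assigns to the bids $A_{i,t}(v_i)$.
- If exactly one $v_i$ is inactive, give buyer $i$ her forecast allocation $x_i(a_i(v_i,y_{i,t}),y_{i,t})$, and give the others $0$.
- Otherwise, allocate nothing.

Average over the run and a uniformly random round. By convexity, this defines a rule $X$ with values in $\mathcal Y$. Let $X_i(v_i)$ be buyer $i$'s interim allocation under $X$. We claim that
$$\|X_i(v_i)-\tilde X_i(v_i)\|\le\delta:=2R/T\qquad\text{for every }v_i.\tag{7}$$

The round-$t$ values are independent of $\Gamma_t$, the round-$t$ forecasts, and the round-$t$ sets of active reports. So we may compute $X_i(v_i)$ using the actual values $V_{j,t}$ for the buyers $j\ne i$.

If all those values are active, buyer $i$ receives
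$$\zeta_t=x_i(a_i(v_i,y_{i,t}),y_{i,t})+Z^x_{i,t}(v_i)-Z^x_{i,t-1}(v_i),$$
where $Z^x$ is the allocation part of the ledger. This formula holds whether or not $v_i$ is active. In both cases $\zeta_t\in\mathcal X_i$, so $\|\zeta_t\|\le1$.

If some other value is inactive, she receives $0$. By (6), this has probability at most $n/T$. Thus $X_i(v_i)$ is within $n/T$ of
$$\frac1T\sum_t\mathbb E\,\zeta_t=\tilde X_i(v_i)+\frac1T\,\mathbb E\,Z^x_{i,T}(v_i).$$
The last term has norm at most $R/T$. Since $n\le R$, this proves (7).

**Step 3: Exact repair.** Let $\kappa=n\delta/\rho$, and suppose first that $\kappa\le1$. Let $c_i$ be the center of a ball of radius $\rho$ in $\mathcal X_i$.

Consider the following allocation rule. With probability $1-\kappa$, use $X$. For each $i$, with probability $\kappa/n$, serve only buyer $i$ and give her
$$c_i+\frac{n(1-\kappa)}\kappa\big(\tilde X_i(v_i)-X_i(v_i)\big).$$
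By (7), this point lies in the ball, so the rule is feasible. Buyer $i$'s interim allocation is exactly
$$(1-\kappa)\tilde X_i(v_i)+\frac\kappa n c_i.$$

Charge her $(1-\kappa)\tilde P_i(v_i)$. The term involving $c_i$ has non-negative value and does not depend on her report. The mechanism is therefore Bayesian incentive compatible and interim individually rational.

It follows that $(1-\kappa)P\le\operatorname{OPT}$, and hence $P\le\operatorname{OPT}+\kappa n$. The latter inequality also holds when $\kappa>1$, because $P\le n$. The seller's revenue is thus at most
$$TP+nR\le T\cdot\operatorname{OPT}+2n^2R/\rho+nR\le T\cdot\operatorname{OPT}+3n^2R/\rho.\qquad\blacksquare$$

## C Proofs for Section 5

### C.1 Proof of Theorem 6

Write $w(v,\xi)=(1-1/T)v+\xi/T$, and let $F'$ be its law for $v\sim F$ and $\xi\sim\mu$. For fixed $v$, it is uniform on a copy of $\mathcal V$ that is scaled by $1/T$ and contained in $\mathcal V$. Hence $F'\le T^d\mu$, and Section 4 applies to $F'$.

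Replacing $v$ by $w(v,\xi)$ changes the utility of every outcome by at most $1/T$. So it changes $\operatorname{Util}(A)$ by at most $1$. By linearity and independence, the regret benchmark equals $T\int U(v,\bar h)\,F(dv)$, where $\bar h=\frac1T\sum_t\mathbb Eh_t$. It too changes by at most $1$. This proves the regret bound.

The pathwise bound in the proof of Theorem 4 holds for all reports simultaneously. Apply it to the value $w(v,\xi)$ and the report $w(M(v),\xi)$, and integrate. Converting back to the true value $v$ adds at most $2$. This proves the bound on $\operatorname{Gain}(A)$.

For the revenue bounds, it suffices to show that
$$\operatorname{OPT}(F_1',\dots,F_n')\le\operatorname{OPT}(F_1,\dots,F_n)+n/T.$$
Take a Bayesian incentive-compatible, interim individually rational mechanism for the $F_i'$, with revenue $r$. We may assume $r\ge n/T$.

Given reports $v_i$, draw the $\xi_i$ and run this mechanism on the values $w(v_i,\xi_i)$. If it returns $(x_i,p_i)$, allocate $x_i$ and charge
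$$\frac{p_i-\langle\xi_i,x_i\rangle/T}{1-1/T}.$$
Whatever she reports, a buyer with value $v_i$ gets utility
$$\frac{\langle w(v_i,\xi_i),x_i\rangle-p_i}{1-1/T}.$$
For each $\xi_i$, truthful reporting maximizes the expectation of this quantity and makes it non-negative. The new mechanism is therefore Bayesian incentive compatible and interim individually rational. Its revenue is at least $r-n/T$. $\blacksquare$

### C.2 Proof of Theorem 7

Let $\bar W(y)=\int W(v,y)\,F(dv)$, and define
$$\varepsilon_m=\sup_{y\in\mathcal H}\Big\|\frac1m\sum_{k\le m}W(V_k,y)-\bar W(y)\Big\|.$$

**Step 1: Uniform convergence.** Only the last two rows of $W(v,y)$ vary with $v$. Call them $W'(v,y)$; their Frobenius norm is at most $\sqrt2G$. Symmetrization with independent uniform signs $\sigma_k$ gives
$$\mathbb E\,\varepsilon_m^2\le\frac4{m^2}\,\mathbb E\sup_y\Big\|\sum_{k\le m}\sigma_kW'(V_k,y)\Big\|_{\mathrm F}^2.$$

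Fix $V_1,\dots,V_m$. The bids $a(V_k,y)$ are determined by the signs of at most $m|\mathcal A|^2$ linear functions of $y\in\mathbb R^D$. By the count of faces in a hyperplane arrangement, the supremum ranges over at most $Q=(1+2m|\mathcal A|^2)^D$ distinct sums.

For fixed Euclidean vectors $r_k$ of norm at most $b$, the inequality of Pinelis (1994) states that
$$\Pr\Big(\Big\|\sum_{k\le m}\sigma_kr_k\Big\|\ge z\Big)\le2e^{-z^2/(2mb^2)}.$$
Taking a union bound and integrating the tail gives
$$\mathbb E\,\varepsilon_m^2\le16G^2\big(1+\ln(2Q)\big)/m.\tag{8}$$

**Step 2: The ledger stays small.** Note that $\|W(v,y)\|\le2G$. Fix $t\ge2$, and condition on the past and $h_t$. The gradients in round $t$ are unbiased for the empirical distribution of $V_1,\dots,V_{t-1}$, and $V_t$ is independent of $y_t$. Applying (4) with $N=T$ and then passing from the empirical mean to $\bar W$ gives
$$\mathbb E\,\big\langle S_{t-1},W(V_t,y_t)(h_t-y_t)\big\rangle\le\|S_{t-1}\|\Big(\frac{2G\Delta}{\sqrt T}+\Delta\varepsilon_{t-1}\Big).$$

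Let $s_t=(\mathbb E\|S_t\|^2)^{1/2}$. Put $e_1=0$, and $e_t=2G\Delta/\sqrt T+\Delta(\mathbb E\varepsilon_{t-1}^2)^{1/2}$ for $t\ge2$. Expanding the square and using Cauchy–Schwarz,
$$s_t^2\le s_{t-1}^2+2s_{t-1}e_t+4G^2\Delta^2.$$
By induction, $s_t\le\sum_{k\le t}e_k+2G\Delta\sqrt t$. With (8), this yields
$$s_T=O\Big(G\Delta\sqrt{DT\log(T|\mathcal A|)}\Big).$$

**Step 3: Regret and revenue.** The first $D$ coordinates of $S_T$ equal $G\sum_t(h_t-y_t)$. So, for every value $v$ and bid $a$,
$$\sum_tu(v,a,h_t)\le\sum_tU(v,y_t)+\|S_T\|.$$
The utility coordinate of $S_T$ gives
$$\sum_tU(V_t,y_t)\le\sum_tu(V_t,A_t(V_t),h_t)+\|S_T\|.$$
Integrate the first inequality against $F$ with $a$ chosen by the benchmark strategy, and take expectations in both. Since $V_t$ is independent of $(y_t,h_t)$, we obtain $\operatorname{Regret}(A)\le2s_T$.

Finally, the payment coordinate of $S_T$ and (1) give $\operatorname{Rev}(A)\le T\cdot\operatorname{OPT}(F)+s_T$. $\blacksquare$
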